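\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{satzA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Ha{\mathbb H}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\hcap{\operatorname{hcap}}
\newcommand\id{\operatorname{id}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{Constant coefficients in the multiple-slit Loewner equation:\\ a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem in Schlei\ss inger's thesis asserts that $n$ disjoint slits are generated by exactly one chordal Loewner equation with constant coefficients. The proof given there treats $n=2$. We give short proofs of existence for all $n$ and of uniqueness for $n\le3$. The remaining assertion is false: uniqueness fails for every $n\ge4$. We also give an elementary proof of the other main theorem of the thesis, on support points of the class $S^0$.
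\end{abstract}

\section{Introduction}

\subsection{The chordal equation}

Loewner's method encodes a curve by a differential equation for conformal mappings. We work in the upper half-plane $\Ha$. A \emph{hull} is a bounded, relatively closed set $A\subset\Ha$ for which $\Ha\setminus A$ is a simply connected domain. Its \emph{half-plane capacity} is defined by the normalized conformal mapping
$$g_A:\Ha\setminus A\to\Ha,\qquad g_A(z)=z+\frac{\hcap(A)}{z}+O(|z|^{-2})\quad(z\to\infty).$$
A \emph{slit} is a hull $\gamma(0,\ell]$, where $\gamma$ is a simple curve on $[0,\ell]$ with $\gamma(0)\in\R$. The basic result on slits goes back to Kufarev, Sobolev and Spory\v seva \cite{KSS}; see \cite[Section 4.1]{Law}.

\begin{satzA}
Every slit has a parameterization $\gamma$ with $\hcap(\gamma(0,s])=2s$. For $G_s=g_{\gamma(0,s]}$, the limit $W(s)=\lim_{z\to\gamma(s)}G_s(z)\in\R$ exists, $W$ is continuous, and $\partial_sG_s=2/(G_s-W(s))$.
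\end{satzA}

\subsection{Constant coefficients}

Let $\Gamma_1,\dots,\Gamma_n$, $n\ge2$, be slits with disjoint closures, numbered from left to right by their starting points. Let $\Gamma$ be their union and $\hcap(\Gamma)=2T$. A \emph{representation} of $\Gamma$ consists of coefficients $\lambda_1,\dots,\lambda_n\in(0,1)$ with sum $1$ and continuous driving functions $U_1,\dots,U_n:[0,T]\to\R$ such that the solution of
\begin{equation}\label{loewner}
\dot g_t(z)=\sum_{j=1}^n\frac{2\lambda_j}{g_t(z)-U_j(t)},\qquad g_0(z)=z,
\end{equation}
satisfies $g_T=g_\Gamma$. We order the summands so that $U_1(0)\le\dots\le U_n(0)$.

Theorem 3.6.2 of \cite{Sch13}, which is also Theorem 1.1 of Roth and Schlei\ss inger \cite{RS}, states that every such $\Gamma$ has exactly one representation. This cannot be proved as stated, because its uniqueness part is false for $n\ge4$. The next two theorems settle every case.

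\begin{theorem}\label{main}
Let $\Gamma$ be a union of $n$ slits with disjoint closures.
\begin{itemize}
\item[a)] $\Gamma$ has a representation.
\item[b)] Two representations of $\Gamma$ with the same coefficients have the same driving functions.
\item[c)] If $n\le3$, then $\Gamma$ has only one representation.
\end{itemize}
\end{theorem}

\begin{theorem}\label{counter}
For every $n\ge4$ there is a union of $n$ slits with disjoint closures that has one representation with $\lambda_1=\dots=\lambda_n=1/n$ and another whose coefficients are not all equal.
\end{theorem}

\begin{remark}
Prokhorov \cite{Pro} studied constant coefficients for piecewise analytic slits in the disc. The proof for arbitrary slits in \cite{Sch13,RS} was adapted to the radial Komatu--Loewner equation by B\"ohm and Schlei\ss inger \cite{BS}, and its existence part was extended to more general hulls by Starnes \cite{Sta}. These works treat two slits and refer to induction for the general case. In \cite{Sch13,RS}, existence rests on a bang-bang approximation, a precompactness theorem for driving functions and a convergence theorem for Loewner chains. Uniqueness rests on a second approximation, an estimate for Brownian motion and a uniqueness theorem for non-Lipschitz differential equations. None of these is needed here. Apart from standard facts on hulls, we keep only Theorem~A and the transformation rule (H3) below, both of which are used there too.
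\end{remark}

\begin{remark}
We give each slit its own time parameter. This device and the formulas of Lemma~\ref{multi} are familiar from SLE, see \cite[Section 2.3]{LSW}, \cite{Dub}, \cite{Gra} and \cite{HL}. So is the time change (\ref{ode}) for \emph{prescribed} coefficients, and a scalar version of it occurs in the uniqueness proof of \cite{Sch13}. Our approach is to treat (\ref{ode}) as a boundary value problem with unknown coefficients. Existence then takes one application of Schauder's theorem. Uniqueness becomes a question about cooperative systems, to which we apply the classical comparison idea of M\"uller and Kamke.
\end{remark}

\subsection{Outline}

Section~\ref{times} derives the boundary value problem. Theorem~\ref{main} is proved in Sections~\ref{existence} and~\ref{uniqueness}, and Theorem~\ref{counter} in Section~\ref{example}. Section~\ref{support} is independent of the rest. It proves the theorem on support points from \cite{Sch13} in full, without the theory of Runge domains.

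\section{The Loewner equation with several times}\label{times}

We use the following facts. For (H1), (H2) and (H4) see \cite[Section 3.4 and Theorem 4.6]{Law}, and for (H3) see \cite[Lemma 2.8]{LSW}.
\begin{itemize}
\item[(H1)] If $A\subset B$ are hulls and $C=g_A(B\setminus A)$, then $g_B=g_C\circ g_A$ and $\hcap(B)=\hcap(A)+\hcap(C)$.
\item[(H2)] $|g_A(z)-z|\le3\sup_{a\in A}|a|$.
\item[(H3)] Let $\eta$ parameterize a slit with $\hcap(\eta(0,s])=2s$. If $h$ is conformal near $\eta(0)$ and real and increasing on the real axis, then $\hcap(h(\eta(0,s]))/(2s)\to h'(\eta(0))^2$ as $s\downarrow0$.
\item[(H4)] The solution of (\ref{loewner}) is $g_t=g_{A_t}$ for increasing hulls $A_t$ with $\hcap(A_t)=2t$.
\end{itemize}

Parameterize $\Gamma_j$ by $\gamma_j:[0,\ell_j]\to\overline\Ha$ as in Theorem~A. Put $\ell=(\ell_1,\dots,\ell_n)$ and $Q=\prod_j[0,\ell_j]$. For $x\in Q$ define
$$K_x=\bigcup_{j=1}^n\gamma_j(0,x_j],\qquad g_x=g_{K_x},\qquad F(x)=\tfrac12\hcap(K_x),\qquad u_j(x)=\lim_{z\to\gamma_j(x_j)}g_x(z).$$
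We write $\partial_j=\partial/\partial x_j$, denote the unit vectors by $e_j$, and put $\one=(1,\dots,1)$.

\begin{lemma}\label{multi}
The functions $u_j$ and $c_j:=\partial_jF$ exist and are continuous on $Q$, with $u_1<\dots<u_n$ and $c_j>0$. Moreover,
\begin{align}
\partial_jg_x(z)&=\frac{2c_j(x)}{g_x(z)-u_j(x)}&&(z\in\Ha\setminus\Gamma),\label{dg}\\
\partial_k\log c_j&=-\frac{4c_k}{(u_j-u_k)^2}&&(k\ne j).\label{dc}
\end{align}
\end{lemma}

\begin{proof}
By Carath\'eodory's kernel theorem and reflection, $g_x$ and $F(x)$ depend continuously on $x$. Fix $j$ and let $G_s$ and $W$ belong to $\Gamma_j$ as in Theorem~A. Write $g_x=h_x\circ G_{x_j}$, where $h_x$ is the normalized mapping of the hull $G_{x_j}(K_x\setminus\Gamma_j)$.

The function $G_s(z)-W(s)$ is continuous and zero-free on the compact set $[0,\ell_j]\times\overline{\Gamma\setminus\Gamma_j}$. Hence, for $x$ near a given $x^0$, the $h_x$ extend by reflection to univalent functions on a fixed disc $B$ around $W(x^0_j)$. They are uniformly bounded by (H2), so by Vitali's theorem they depend continuously on $x$ on all of $B$. Thus
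$$u_j(x)=h_x(W(x_j))\qquad\text{and}\qquad h_x'(W(x_j))^2>0$$
are continuous in $x$. The $u_j(x)$ are distinct, since the continuous extension of $g_x^{-1}$ sends them to distinct tips. Therefore they keep the order they have at $x=0$.

Let $\eta(s)=G_{x_j}(\gamma_j(x_j+s))$. By (H1), the hulls $\eta(0,s]$ and $h_x(\eta(0,s])$ have capacities $2s$ and $2F(x+se_j)-2F(x)$. By (H3), the right derivative of $F$ in $x_j$ is $h_x'(W(x_j))^2$. A continuous function with continuous right derivative is $C^1$, so $c_j=h_x'(W(x_j))^2$.

Next put $x'=x-x_je_j$. The slit $g_{x'}(\Gamma_j)$ has the capacity parameter $F(x)-F(x')$, so Theorem~A for this slit and the chain rule give (\ref{dg}).

For $k\ne j$, the mapping $G_{x_j}$ does not depend on $x_k$. Hence (\ref{dg}) gives $\partial_kh_x=2c_k/(h_x-u_k)$ on an open subset of $B$. We may take $B$ so small that $h_x-u_k$ stays away from $0$ on $B$ for $x$ near $x^0$. The integrated form of the equation then extends to $B$ by the identity theorem. Differentiating at $W(x_j)$ gives $\partial_kh_x'=-2c_kh_x'/(u_j-u_k)^2$, which is (\ref{dc}).
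\end{proof}

For $\lambda\in(0,\infty)^n$ consider $C^1$ paths in $Q$ with
\begin{equation}\label{ode}
c_j(x(t))\,\dot x_j(t)=\lambda_j\quad(j=1,\dots,n),\qquad x(0)=0.
\end{equation}
Such a path satisfies $F(x(t))=t\sum_j\lambda_j$.

\begin{lemma}\label{bvp}
If $x$ solves (\ref{ode}) and $x(T)=\ell$, then $\lambda$ and $U_j=u_j\circ x$ form a representation of $\Gamma$. Every representation arises in this way.
\end{lemma}

\begin{proof}
From $F(\ell)=T$ we get $\sum_j\lambda_j=1$, and $g_{x(t)}$ solves (\ref{loewner}) by (\ref{dg}).

Conversely, take a representation. Every hull contained in $\Gamma$ is one of the $K_x$. So (H4) gives $g_t=g_{x(t)}$, with nondecreasing $x_j$ and $F(x(t))=t$. Since the $c_j$ have a positive lower bound, $x$ is Lipschitz. Comparing (\ref{loewner}) with (\ref{dg}), we obtain for almost every $t$ the identity of rational functions
$$\sum_j\frac{c_j(x(t))\,\dot x_j(t)}{w-u_j(x(t))}=\sum_k\frac{\lambda_k}{w-U_k(t)}.$$
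Thus $U_k(t)$ is one of the distinct numbers $u_j(x(t))$. By continuity this holds for all $t$, with an index $j=\sigma(k)$ independent of $t$. No $x_j$ is constant, so $\sigma$ is onto, and our ordering makes it the identity. Comparing residues gives (\ref{ode}) almost everywhere, hence everywhere, as $\lambda_j/c_j(x(t))$ is continuous.
\end{proof}

\section{Proof of Theorem \ref{main}, Part I (Existence)}\label{existence}

Let $X$ be the closed convex set of continuous paths $x:[0,T]\to Q$, with the maximum norm. For $x\in X$ put
$$\lambda_j(x)=\ell_j\Big/\int_0^T\frac{ds}{c_j(x(s))},\qquad (\Phi x)_j(t)=\lambda_j(x)\int_0^t\frac{ds}{c_j(x(s))}.$$
The $c_j$ are positive and continuous on the compact set $Q$. Hence $\Phi:X\to X$ is continuous, and the paths $\Phi x$ have a common Lipschitz constant. By the theorems of Arzel\`a--Ascoli and Schauder, $\Phi$ has a fixed point. It solves (\ref{ode}) and ends at $\ell$, so Lemma~\ref{bvp} gives a). \qed

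\section{Proof of Theorem \ref{main}, Part II (Uniqueness)}\label{uniqueness}

\subsection{The driving functions}

Part b) follows from Lemma~\ref{bvp} and the next statement.

\begin{lemma}\label{ivp}
For each $\lambda\in(0,\infty)^n$, any two solutions of (\ref{ode}) agree wherever both are defined.
\end{lemma}

\begin{proof}
Let $x,y$ be solutions and $v_j=\max(x_j,y_j)$. Consider an interior time at which $v$ is differentiable. If $v_j=x_j$ there, then $\dot v_j=\dot x_j$, and $c_j(v)\le c_j(x)$ by (\ref{dc}). So $c_j(v)\dot v_j\le\lambda_j$, and the same holds if $v_j=y_j$. Summing and integrating,
$$F(v(t))\le t\sum_j\lambda_j=F(x(t))=F(y(t)).$$
As $F$ is strictly increasing in each variable, $x=v=y$.
\end{proof}

\subsection{The coefficients}\label{coordinates}

Fix a representation with coefficients $\mu_j$ and path $y$. Each $y_j:[0,T]\to[0,\ell_j]$ is a $C^1$ diffeomorphism, and we replace $\gamma_j$ by $\gamma_j\circ y_j$. This multiplies both $\partial_j$ and $c_j$ by the same positive function of the $j$-th variable, so Lemmas~\ref{multi}, \ref{bvp} and \ref{ivp} remain valid. In the new coordinates,
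$$Q=[0,T]^n,\qquad y(t)=t\one,\qquad c_j(t\one)=\mu_j.$$
The functions $q_j=\log(\mu_j/c_j)$ vanish on the diagonal, and $\partial_kq_j=4c_k/(u_j-u_k)^2$ for $k\ne j$. Integrate along the segment from $x_j\one$ to $x$, on which the $j$-th coordinate is constant. This gives
\begin{equation}\label{q}
q_j(x)=\sum_{k\ne j}w_{jk}(x)(x_k-x_j),
\end{equation}
where $w_{jk}(x)$, the mean of $\partial_kq_j$ over the segment, is positive and continuous. With $r_j=\log(\lambda_j/\mu_j)$, equation (\ref{ode}) reads
\begin{equation}\label{logode}
\log\dot x_j=r_j+q_j(x),\qquad x(0)=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} c)]
Let $x$ be the path of a second representation, with coefficients $\lambda_j$. Put $d_i=x_{i+1}-x_i$ and $\rho_i=r_{i+1}-r_i$, so that $d_i(0)=d_i(T)=0$. It suffices to show that all $\rho_i$ vanish: then $\lambda$ is proportional to $\mu$, hence equal to it, and b) applies. By (\ref{logode}),
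$$\dot d_i=m_i\big(\rho_i+q_{i+1}(x)-q_i(x)\big),\qquad\text{where}\quad m_i=\int_0^1\dot x_i^{\,1-s}\,\dot x_{i+1}^{\,s}\,ds>0.$$
Below, $\alpha_i,\beta_i,a_i,b_i$ denote positive continuous functions of $t$.

For $n=2$, (\ref{q}) gives $\dot d_1=m_1(\rho_1-\alpha_1d_1)$. So $d_1(T)$ is a positive multiple of $\rho_1$, and $\rho_1=0$.

Let $n=3$. By (\ref{q}), $q_2-q_1$ equals $-\alpha_1d_1$ at the point $(x_1,x_2,x_2)$, and $q_3-q_2$ equals $-\alpha_2d_2$ at $(x_2,x_2,x_3)$. The order $u_1<u_2<u_3$ implies $\partial_3(q_2-q_1)>0$ and $\partial_1(q_3-q_2)<0$. Integrating from these two points to $x$, we get
$$\dot d_1=m_1(\rho_1-\alpha_1d_1+\beta_1d_2),\qquad \dot d_2=m_2(\rho_2-\alpha_2d_2+\beta_2d_1).$$
Hence the functions $p_i=d_i\exp\int_0^tm_i\alpha_i$ satisfy
$$\dot p_1=a_1\rho_1+b_1p_2,\qquad\dot p_2=a_2\rho_2+b_2p_1,\qquad p(0)=p(T)=0.$$
The pairs $-p(t)$ and $(-p_1(T-t),p_2(T-t))$ solve problems of the same form, with constants $(-\rho_1,-\rho_2)$ and $(\rho_1,-\rho_2)$. So we may assume $\rho_1,\rho_2\ge0$. Picard iteration then shows $p_1,p_2\ge0$. Therefore $0=p_i(T)\ge\rho_i\int_0^Ta_i$, and $\rho_1=\rho_2=0$.
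\end{proof}

\section{An example with four or more slits}\label{example}

We start from equal coefficients and linearize (\ref{logode}) along the diagonal. Given functions $U_1<\dots<U_n$, define $n\times n$ matrices $L(t)$ and $M(t)$ by
\begin{equation}\label{M}
(L(t)\xi)_j=\frac4n\sum_{k\ne j}\frac{\xi_j-\xi_k}{(U_j(t)-U_k(t))^2},\qquad \dot M=I-LM,\quad M(0)=0.
\end{equation}
The matrix $L(t)$ is symmetric and positive semidefinite. We will see that $M(t)$ describes how the tips respond to a change of the coefficients. As $M(t)=tI+o(t)$, its determinant is positive for small $t>0$. It can change sign later.

\begin{lemma}\label{det}
For $n\ge4$ there are smooth functions $U_1<\dots<U_n$ on $[0,\infty)$ and a time $t_1>0$ with $\det M(t_1)<0$.
\end{lemma}

\begin{proof}
It suffices to find step functions. Indeed, mollifying them preserves a lower bound for the gaps $U_{j+1}-U_j$ and approximates $L$ in $L^1[0,t_1]$, hence also approximates $M(t_1)$.

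Let $\mathcal R$ be the closure of the set of all matrices $M(t)$, $t\ge0$, that come from step functions. Then $0\in\mathcal R$. Appending a step of length $\tau$ shows that $\mathcal R$ is invariant under
$$M\mapsto e^{-\tau L}M+\int_0^\tau e^{-sL}\,ds.$$
Sending all gaps to infinity, we see that $\mathcal R$ is invariant under $M\mapsto M+\tau I$ for $\tau>0$.

Next let $J$ be a block of consecutive indices, and let $P_J$ replace the coordinates in $J$ by their average. Choose the gaps inside $J$ equal to $\delta$, the other gaps equal to $1$, and $\tau=\delta$. Then $\tau L=\delta^{-1}L_J+O(\delta)$, where $L_J$ is a fixed positive semidefinite symmetric matrix whose kernel consists of the vectors that are constant on $J$. Positive semidefinite symmetric matrices satisfy $\|e^{-A}-e^{-B}\|\le\|A-B\|$, so $e^{-\tau L}\to P_J$ as $\delta\to0$. The integral tends to $0$. Thus $\mathcal R$ is also invariant under $M\mapsto P_JM$, and it contains
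$$M_*=I+P_{12}P_{23}P_{34}\,\big(8I+72\,P_{234}P_{123}\big).$$

Let $V$ be the space of vectors $(\xi_1,\dots,\xi_4,0,\dots,0)$ with sum $0$. The five projections preserve $V$ and fix $V^\perp$ pointwise, so $M_*=81I$ on $V^\perp$. On $V$ use the coordinates $s_i=\xi_1+\dots+\xi_i$, $i=1,2,3$, and put $s_0=s_4=0$. Then $P_{i,i+1}$ replaces $s_i$ by $(s_{i-1}+s_{i+1})/2$, while $P_{123}s=\frac{s_3}3(1,2,3)$ and $P_{234}s=\frac{s_1}3(3,2,1)$. Hence, on $V$,
$$P_{12}P_{23}P_{34}=\frac18\begin{pmatrix}2&1&0\\4&2&0\\0&4&0\end{pmatrix},\quad
P_{234}P_{123}=\frac19\begin{pmatrix}0&0&3\\0&0&2\\0&0&1\end{pmatrix},\quad
M_*=\begin{pmatrix}3&1&8\\4&3&16\\0&4&9\end{pmatrix}.$$
The last determinant is $-111-36+128=-19$. So on $\R^n$ we have $\det M_*=-19\cdot81^{n-3}<0$.
\end{proof}

We also need to know that these driving functions generate slits. Results of this kind under weaker assumptions are discussed in \cite[Section 3.8]{Sch13}. Our case has a direct proof.

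\begin{lemma}\label{slits}
If $U_1<\dots<U_n$ are $C^1$ on $[0,T]$, then the hull $A_T$ generated by (\ref{loewner}) is a union of $n$ slits with disjoint closures.
\end{lemma}

\begin{proof}
The hull consists of the points $z\in\Ha$ whose trajectory $s\mapsto g_s(z)$ ends, at some time $t\in(0,T]$, in one of the points $U_j(t)$. We show that each pair $(j,t)$ belongs to exactly one point $z=\gamma_j(t)$, and that $\gamma_j$ is continuous on $[0,T]$ if we set $\gamma_j(0)=U_j(0)$. Different pairs give different points, so this proves the lemma.

Fix $j$ and put $Z(s)=g_s(z)-U_j(s)\in\Ha$. By (\ref{loewner}) there are $C,R>0$, independent of the trajectory, such that
\begin{equation}\label{square}
\Big|\frac{d}{ds}Z^2-4\lambda_j\Big|\le C|Z|\le\lambda_j\qquad\text{whenever }|Z|\le R.
\end{equation}
A trajectory ending in $U_j(t)$ at time $t$ therefore has $Z(s)\sim2i\sqrt{\lambda_j(t-s)}$ as $s\uparrow t$. Two different ones would satisfy
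$$\frac d{ds}\log|Z-\tilde Z|=-\Re\frac{2\lambda_j}{Z\tilde Z}+O(1)=\frac{1+o(1)}{2(t-s)}>0,$$
which contradicts $Z-\tilde Z\to0$. So there is at most one.

For $0<\eps\le R/2$ consider the trajectory with $Z(t)=i\eps$, which starts at the point $z(t,\eps)=g_t^{-1}(U_j(t)+i\eps)$. Integrating (\ref{square}) backwards gives
$$(\Im Z(s))^2\ge-\Re\big(Z(s)^2\big)\ge3\lambda_j(t-s),\qquad |Z(s)|^2\le\eps^2+5\lambda_j(t-s)<R^2$$
for $0\le t-s\le R^2/(8\lambda_j)$. At earlier times $\Im Z$ is larger still. Now let $(t_m,\eps_m)\to(t,0)$. If $t=0$, then $z(t_m,\eps_m)\to U_j(0)$. If $t>0$, then on each interval $[0,t']$ with $t'<t$ the trajectories eventually stay in a fixed compact subset of $\Ha$. By Arzel\`a--Ascoli, every subsequence has a further subsequence converging to a trajectory on $[0,t)$. The upper bound for $|Z|$ shows that this limit ends in $U_j(t)$. Thus $\gamma_j(t)$ exists, and $z(t_m,\eps_m)\to\gamma_j(t)$. As this holds for all such sequences, $\gamma_j$ is continuous.
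\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take $U_j$ and $t_1$ from Lemma~\ref{det}, and let $T>t_1$. By Lemma~\ref{slits}, the $U_j$ and $\mu_j=1/n$ form a representation of $n$ slits. We use the coordinates of Section~\ref{coordinates} for this representation. Then
$$w_{jk}(t\one)=\frac{4}{n\,(U_j(t)-U_k(t))^2}.$$

For $r\in\R^n$ with $|r|\le1$, equation (\ref{logode}) has a solution $x^r$ until one of its increasing coordinates reaches $T$, by Peano's theorem. The solution is unique by Lemma~\ref{ivp}. Put $\xi^r(t)=x^r(t)-t\one$. From (\ref{q}) we get $|\dot\xi^r|\le C(|r|+|\xi^r|)$, so $\xi^r=O(|r|)$ by Gronwall's lemma. For small $r$ the solution therefore exists on $[0,t_1]$, and by uniqueness it is continuous in $(r,t)$. Since the $w_{jk}$ are uniformly continuous, (\ref{q}) and (\ref{logode}) give $\dot\xi^r=r-L\xi^r+o(|r|)$. Hence
\begin{equation}\label{lin}
\xi^r(t)=M(t)r+o(|r|)\qquad\text{uniformly on }[0,t_1].
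\end{equation}

Choose $t_0\in(0,t_1)$ with $\det M(t_0)>0$, and restrict $r$ to a small sphere $|r|=\eps$. By (\ref{lin}), $r\mapsto\xi^r(t_0)$ and $r\mapsto\xi^r(t_1)$ map the sphere into $\R^n\setminus\{0\}$ with degrees $+1$ and $-1$. They are therefore not homotopic in $\R^n\setminus\{0\}$. Consequently $\xi^r(\tau)=0$ for some $\tau\in(t_0,t_1)$ and some $r$ with $|r|=\eps$.

Both paths $t\one$ and $x^r(t)$ thus reach $\tau\one$ at the time $\tau=F(\tau\one)$. By Lemma~\ref{bvp}, applied to the $n$ slits $K_{\tau\one}$, they give two representations of this hull, with coefficients $1/n$ and $e^{r_j}/n$. The latter have sum $1$, and they are not all equal because $r\ne0$.
\end{proof}

\section{Support points of $S^0(D)$}\label{support}

Let $D$ be the Euclidean unit ball or the unit polydisc in $\C^N$, and let $\|\cdot\|$ be the norm with unit ball $D$. A \emph{normal chain} is a family $\{f_t\}_{t\ge0}$ of univalent mappings $D\to\C^N$ with increasing images, $f_t(0)=0$ and $f_t'(0)=e^tI$, such that $\{e^{-t}f_t\}$ is a normal family. Such a chain is automatically locally Lipschitz in $t$, and its transition mappings $\varphi_{s,t}=f_t^{-1}\circ f_s$, $s\le t$, depend continuously on $(s,t)$. The class $S^0(D)$ of mappings with parametric representation is the set of initial elements of normal chains. For these standard facts see \cite[Chapter 8]{GK} and \cite{GKK}.

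A \emph{support point} of $S^0(D)$ maximizes $\Re\Lambda$ over $S^0(D)$ for some continuous linear functional $\Lambda$ on the holomorphic mappings $D\to\C^N$ such that $\Re\Lambda$ is nonconstant on $S^0(D)$.

\begin{theorem}[Theorem 2.7.1 in \cite{Sch13}]\label{sup}
If $\{f_t\}$ is a normal chain and $f_0$ is a support point of $S^0(D)$, then so is $e^{-t}f_t$ for every $t\ge0$.
\end{theorem}

The functional $\Lambda_t$ and the polynomial variations used below come from \cite{GHKK,Sch13}, following the one-dimensional argument in \cite{HM}. The proofs in \cite{Sch13,Sch17} then invoke the Docquier--Grauert theorem on Runge pairs \cite{DG}. We keep only the idea of moving along the chain in small steps, and find that one step and one Taylor expansion suffice.

Let $H_2$ be the space of holomorphic mappings $g:D\to\C^N$ with $g(0)=0$ and $g'(0)=0$.

\begin{lemma}\label{const}
For a continuous linear functional $\Lambda$, the real part $\Re\Lambda$ is constant on $S^0(D)$ if and only if $\Lambda$ vanishes on $H_2$.
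\end{lemma}

\begin{proof}
One direction follows from $S^0(D)\subset\id+H_2$. For the other, let $P\in H_2$ be a polynomial, and let $f=\id+\eps P$ with $\eps\in\C$ so small that $\|\eps P'\|\le1/4$ on $D$. Then $f$ is univalent and $\|f'(z)^{-1}f(z)-z\|\le\frac23\|z\|$. By Gronwall's lemma for $e^tw$, the solution of $\dot w=-f'(w)^{-1}f(w)$, $w(0)=z\in D$, satisfies $\|w(t)\|\le e^{-t/3}\|z\|$. Also $f(w(t))=e^{-t}f(z)$. Hence $\{e^tf\}$ is a normal chain and $f\in S^0(D)$. If $\Re\Lambda$ is constant on $S^0(D)$, it follows that $\Lambda(P)=0$, and polynomials are dense in $H_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sup}]
Let $\Lambda$ be a functional for the support point $f_0$, and put $\Lambda_t(g)=\Lambda(e^tg\circ\varphi_{0,t})$. Let $\{g_s\}$ be any normal chain. The family equal to $e^tg_0\circ\varphi_{s,t}$ for $s\le t$ and to $e^tg_{s-t}$ for $s\ge t$ is again a normal chain, so
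$$\Re\Lambda_t(g_0)\le\Re\Lambda(f_0)=\Re\Lambda_t(e^{-t}f_t).$$
Moreover $e^{-t}f_t\in S^0(D)$, by the chain $\{e^{-t}f_{t+s}\}_{s\ge0}$. By Lemma~\ref{const}, it remains to show that the closed set $E=\{t\ge0:\Lambda_t|_{H_2}=0\}$ is empty. We know that $0\notin E$. Suppose that $E$ is nonempty and let $t=\min E>0$.

Choose $a<1$ and $C$ such that $|\Lambda(g)|\le C\max_K\|g\|$ for $K=a\overline D$. By the Schwarz lemma, $\varphi_{0,t}(K)\subset K$. Fix $a<b<b'<1$, and take $s<t$ so close to $t$ that $\psi=\varphi_{s,t}$ satisfies $\|\psi-\id\|\le b'-b$ on $b'\overline D$. For $w\in bD$, the mapping $z\mapsto w+z-\psi(z)$ has a fixed point in $b'\overline D$ by Brouwer's theorem. Thus $\psi(D)\supset bD$.

For $g\in H_2$, the mapping $g\circ\psi^{-1}$ is therefore holomorphic on $bD$. Its Taylor polynomials $P_m$ lie in $H_2$ and converge uniformly on $K$. Since $\varphi_{0,t}=\psi\circ\varphi_{0,s}$, we get $P_m\circ\varphi_{0,t}\to g\circ\varphi_{0,s}$ uniformly on $K$. Hence
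$$\Lambda(g\circ\varphi_{0,s})=\lim_{m\to\infty}\Lambda(P_m\circ\varphi_{0,t})=0.$$
So $s\in E$, which contradicts the minimality of $t$.
\end{proof}

\end{document}
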